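\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title[Higher secant varieties in large codimension]
{Higher secant varieties of projective manifolds of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
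In this paper we describe the smooth, linearly normal varieties
$X\subset\PP^N$ of any dimension $n$ which have a defective higher secant
variety, when $N$ is large with respect to $n$. Either $X$ lies on a cone
with a small vertex, or $X$ is fibred over $\PP^1$ and the general fibre is
a quadric, a quadratic Veronese variety, a Segre variety with two factors, a
Grassmannian of lines, the spinor tenfold or the Cayley plane. All six types
occur. We give applications to products with a line and to Grassmann
defectivity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^N$ be an irreducible, non-degenerate complex projective
variety of dimension $n$, and let $\sigma_s(X)$ be the closure of the union
of the spans of $s$ points of $X$. A count of parameters predicts that
$\dim\sigma_s(X)=\min\{N,s(n+1)-1\}$. If the dimension is smaller,
$\sigma_s(X)$ and $X$ are called {\it defective}. Curves are never
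defective. By a theorem of F. Palatini and A. Terracini (see \cite{CC02}), a
defective surface either lies on a cone with a small vertex over a curve, or
is the quadratic Veronese embedding of a surface of minimal degree.

The main result of this paper extends that theorem to manifolds of every
dimension, for $N\geq N_0(n)$ (see Theorem \ref{main}). Let $X$ be smooth
and linearly normal, and let $\sigma_s(X)$ be its first defective secant
variety. Then one of the following holds:
\begin{enumerate}
\item $\sigma_s(X)$ is a cone;
\item $X$ lies on a cone over a variety of dimension $n-c<n$, with vertex of
dimension less than $sc+\kappa(n)$;
\item $X$ is fibred over $\PP^1$, and the general fibre is one of
$$Q^{n-1},\quad \nu_2(\PP^{n-1}),\quad \PP^a\times\PP^{a'},\quad
\mathbb G(1,a),\quad \mathbb S^{10},\quad \mathbb{OP}^2 .$$
\end{enumerate}
Cones are the elementary source of defects. For instance, if the vertex in
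(2) has dimension less than $sc-1$, then $s$ general tangent spaces are
automatically dependent. So the theorem says that in each dimension, away
from cones, there are just six types of defective manifolds of unbounded
codimension. We make no assumption on the contact loci or on the size of the
defect. We do not compute $N_0$ and $\kappa$, and not every variety in (2)
or (3) is defective. Theorem \ref{pencil} is a version for singular
varieties, in which we determine exactly the fibres that occur.

For varieties of rank one tensors, the dimensions of the secant varieties
give the generic rank, and they have been studied one family at a time.
Veronese varieties were settled by J. Alexander and A. Hirschowitz
\cite{AH}, and Segre-Veronese varieties with all degrees at least $3$ in
\cite{ABGO}. Our starting point is the paper \cite{BBC} of E. Ballico,
A. Bernardi and M. V. Catalisano. They show that $\PP^k\times\PP^1$ has only
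one infinite series of defective embeddings, those of bi-degree $(2,2d)$
studied by S. Abrescia \cite{Abr}. H. Abo and M. C. Brambilla \cite{AB}
found further defective products with a line. Case (3) accounts for the role
of the line and of the degree $2$. In \cite{Ba} E. Ballico proves that
$W\times\PP^1$ is not defective under assumptions on the secant varieties of
$W$. Corollary \ref{line} treats $W\times\PP^1$ in high degree without such
assumptions.

As for arbitrary varieties, L. Chiantini and C. Ciliberto \cite{CC3}
classified defective threefolds. For $s=2$ see F. Zak \cite{Zak}, and
\cite{CCR} for fourfolds. E. Ballico and C. Fontanari \cite{BF} give
conditions under which a defective variety is uniruled. B. \AA dlandsvik
\cite{Ad} bounded the number of defective secant varieties which are not
cones. A. Taveira Blomenhofer and A. Casarotti \cite{TC} used his idea to
confine the defects of invariant varieties to a short interval of values of
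$s$. Our theorem concerns what happens inside that interval. To our
knowledge, no description covering all $s$ was known for any $n\geq4$.

The proof has three parts. First, a projection of $X$ from all but boundedly
many of $s$ general tangent spaces has bounded degree. Second, this
projection contains so many exceptional divisors that they must move, and
they give the fibration. Third, double points become elementary
modifications of a vector bundle on the base curve, and this determines the
fibre and the base.

Regarding Grassmann defectivity, the $(1,k)$-defective surfaces are
classified in \cite{CC05}. Corollary \ref{grass} shows that in any dimension
and large codimension, away from cones, only rational normal scrolls can be
Grassmann defective.

\section{Preliminaries and Notation}

\begin{nota}
Let $X\subset\PP(V)=\PP^N$ be irreducible and non-degenerate, of dimension
$n\geq2$, and put $m=n+1$. From now on linear spaces are vector spaces. We
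write $\hat X\subset V$ for the cone over $X$, and
$T_x\subset T_x^2\subset T_x^3$ for its tangent and osculating spaces at
$x$. We put $T_i=T_{x_i}$. The second fundamental form $\II_x$ is the space
of quadratic terms at $x$ of the linear forms vanishing on $T_x$. It is a
space of quadrics in $n$ variables, dual to $T_x^2/T_x$.

For a subspace $Z\subsetneq V$ and general $x$, let
$$c(Z)=\dim (Z\cap T_x).$$
The projection from $Z$ maps $X$ onto a variety of dimension $n-c(Z)$, and
$X$ lies on the cone over it with vertex $\PP(Z)$. We call $Z$
{\it invariant} if all projective automorphisms of $X$ preserve it. A number
is {\it bounded} if its absolute value is bounded by a function of $n$.

For general points $x_1,\dots,x_k$ we set
\begin{align*}
H(x_1,\dots,x_k)&=(T_1+\dots+T_k)^\perp\subset V^*,\\
K(x_1,\dots,x_k)&=T_1\cap(T_2+\dots+T_k).
\end{align*}
\end{nota}

By Terracini's Lemma, $T_1+\dots+T_k$ is the general tangent space of the
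cone over $\sigma_k(X)$. So $\sigma_k(X)$ is defective if and only if both
$H$ and $K$ are non-zero.

\begin{defn}
If $X$ is defective, $s$ will denote the least integer such that
$\sigma_s(X)$ is defective. Thus $s-1$ general tangent spaces are
independent. We say that $X$ is {\it non-conically defective} if, as the
points vary, the spaces $H(x_1,\dots,x_s)$ span $V^*$ and the spaces
$K(x_1,\dots,x_s)$ span $V$.
\end{defn}

The next lemma is due to Terracini (see \cite{CC02}).

\begin{lem}\label{contact}
Let $\cI$ be the vector bundle with fibre $H(x_1,\dots,x_k)\neq0$ over a
dense open subset of $\hat X^k$, and let $(x_1,\dots,x_k,h)\in\cI$ be
general. Then the critical scheme of $h|_{\hat X}$ is smooth at $x_1$. Its
tangent space is the kernel of the Hessian of $h$, and it contains
$K(x_1,\dots,x_k)$.
\end{lem}

\begin{proof}
The fibre of $\cI\to V^*$ over $h$ is smooth by generic smoothness. Locally
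it is the product of the critical schemes at the points $x_i$. A relation
$v_1+\dots+v_k=0$ with $v_i\in T_i$ extends to nearby points. Differentiate
it as $x_1$ moves in a direction $w$, and apply $h$. This gives
$\mathrm{Hess}(h)(v_1,w)=0$.
\end{proof}

The component of the critical scheme through $x_1$ is the {\it contact
locus} of $h$ at $x_1$. We also need the following classical results (see
\cite{GH,Zak,CC02,FuHa}).

\begin{thm}\label{classical}\
\begin{itemize}
\item[(a)] At a general point, the initial forms of the members of a finite
dimensional space of regular functions span a space closed under partial
derivatives. In particular, the orders of vanishing are consecutive.
\item[(b)] The general fibre of the Gauss map of a variety is dense in a
linear space. The intersection of the general tangent spaces is the vertex
of the variety.
\item[(c)] The span of $k\leq N-n$ general points of $X$ contains no other
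point of $X$.
\item[(d)] The tangent variety $\Tan X$ has dimension $2n$ if and only if
the quadrics of $\II_x$ define a generically finite map on $\CC^n$, for
general $x$. This holds if $X$ is smooth and $\dim\sigma_2(X)=2n+1$.
\end{itemize}
\end{thm}

\begin{defn}\label{quadr}
A variety $F$ is {\it quadratically symmetric} if, in suitable coordinates
on its span, it is the closure of the set of points
$$[1:z_1:\dots:z_{n-1}:Q_1(z):\dots:Q_p(z)],$$
where the $Q_i$ are independent quadratic forms. We call $F$ {\it classical}
if it is a smooth quadric, $\nu_2(\PP^{n-1})$, a Segre variety
$\PP^a\times\PP^{a'}$ with $a,a'\geq1$, a Grassmannian of lines
$\mathbb G(1,a)$ with $a\geq3$, the spinor variety
$\mathbb S^{10}\subset\PP^{15}$, or the Cayley plane
$\mathbb{OP}^2\subset\PP^{26}$.
\end{defn}

Quadratically symmetric varieties were introduced by B. Fu and J.-M. Hwang
\cite[Section 7]{FH}, who classified the smooth ones. The classical
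varieties are the non-linear, equivariantly embedded Hermitian symmetric
spaces whose second osculating space is their whole span (see \cite{LM}).
They are quadratically symmetric. For each of them, the connected group $G$
of linear automorphisms of $\hat F$ has finitely many orbits on the span of
$F$ and on its dual.

Finally, for a vector bundle on a smooth curve, $\mu_{\min}$ and
$\mu_{\max}$ are the extreme Harder-Narasimhan slopes. Recall that
$\mu_{\min}$ is additive on tensor products, and does not decrease along a
generically surjective map.

\section{Technical lemmata}

The first lemma is a form of the stationarity argument of \cite{Ad,TC}.

\begin{lem}\label{stat}
Let $D_x\subset V$ be a subspace depending rationally on $x\in X$. Put
$a_k=\dim D_{x}\cap(D_{x_1}+\dots+D_{x_k})$ for general points. If
$a_k=a_{k+1}$, then this intersection is a space $D'_x$ depending only on
$x$, and the span of all the $D'_x$ equals $D'_{x_1}+\dots+D'_{x_k}$.
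\end{lem}

\begin{proof}
The intersection of $D_x$ with $D_{x_1}+\dots+D_{x_{k+1}}$ does not change
if any one summand is omitted, so it depends on no $x_i$. Write $v\in D'_x$
as $v_1+\dots+v_k$ with $v_i\in D_{x_i}$. Each $v_i$ lies in the sum of $k$
other general spaces, so $v_i\in D'_{x_i}$.
\end{proof}

\begin{lem}\label{conical}
Let $X$ be defective.
\begin{itemize}
\item[(a)] If the spaces $H(x_1,\dots,x_s)$ do not span $V^*$, then
$\sigma_s(X)$ is a cone. Its vertex $Z$ satisfies $\dim Z\leq s\,c(Z)+m^2$.
\item[(b)] The span $Z$ of the spaces $K(x_1,\dots,x_s)$ satisfies
$c(Z)\geq1$ and $\dim Z\leq(s+n-1)c(Z)$, where $c(V)=m$.
\item[(c)] If $X$ is non-conically defective, then
$$(s-1)m\leq\dim V\leq(s+n-1)m.$$
If moreover $s>n^2+1$, the spaces $K(x_1,\dots,x_s)$ span $T_1$ as
$x_2,\dots,x_s$ vary.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first assertion is Theorem \ref{classical}(b). Let $X'$ be the
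projection of $X$ from $Z$. Then $\sigma_s(X')$ has no vertex. By Lemma
\ref{stat} for the tangent spaces of $X'$, the non-zero numbers among
$a_1,\dots,a_{s-1}$ are distinct, so their sum is at most $m^2$. Hence
$$\dim Z=\dim\sigma_s(X)-\dim\sigma_s(X')\leq sm-s(m-c(Z))+m^2.$$

(b) Let $D_x$ be the span of the spaces $K(x,x_2,\dots,x_s)$, and let
$d=\dim D_x$, so that $1\leq d\leq c(Z)$. The terms of a relation among $s$
general tangent spaces lie in the spaces $D_{x_i}$. Therefore
$$K(x,x_1,\dots,x_{s-1})\subset D_x\cap(D_{x_1}+\dots+D_{x_{s-1}}).$$
So $a_{s-1}\geq1$, and $a_k=a_{k+1}$ for some $k$ with
$s-1\leq k\leq s+d-2$. The same inclusion gives $D'_x=D_x$ in Lemma
\ref{stat}. Hence $\dim Z\leq(s+n-1)d$.

(c) Now $Z=V$, which gives the inequalities. If $d\leq n$, then
$(s-1)(n+1)\leq(s+n-1)n$, that is, $s\leq n^2+1$.
\end{proof}

\begin{lem}\label{genpos}
Let $X$ be defective and let $Z\subset V$ be a fixed subspace with
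$\dim Z<j\leq s$. Then the sum of at most $s-j$ general tangent spaces meets
$Z$ only in $0$.
\end{lem}

\begin{proof}
The increments of $\dim(Z+T_1+\dots+T_i)$ do not increase with $i$. If the
assertion fails, they are less than $m$ for $s-j\leq i\leq s-1$. Then
$\dim(T_1+\dots+T_{s-1})\leq\dim Z+(s-1)m-j<(s-1)m$, a contradiction.
\end{proof}

\begin{lem}\label{few}
Let $R(x;y_1,\dots,y_p)$, with $p\geq m$, be a subspace of $T_x$ or of
$T_x^*$ which depends rationally on the points and is symmetric in the
$y_i$. Then varying $y_1,\dots,y_m$ gives the same span as varying all the
$y_i$.
\end{lem}

\begin{proof}
Let $R_k$ be the span obtained by varying $y_1,\dots,y_k$. If $R_k=R_{k+1}$,
then $R_k$ does not depend on $y_{k+1}$, and by symmetry it depends on no
$y_i$. If this happens for no $k<m$, then $\dim R_m=m$.
\end{proof}

\begin{lem}\label{persist}
Let $X$ be non-conically defective and $m+4m^2\leq k\leq s$. As
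$x_1,\dots,x_k$ vary, the spaces $H(x_1,\dots,x_s)$ span
$(T_{k+1}+\dots+T_s)^\perp$.
\end{lem}

\begin{proof}
For $I\subset\{1,\dots,s\}$ with $|I|=i\geq m$, let $U_I$ be the span of the
spaces $H$ as the points indexed by $I$ vary. Let $z_i$ be its codimension
in $(\sum_{l\notin I}T_l)^\perp$. We have $z_m<2m^2$ by Lemma
\ref{conical}(c), and we must show that $z_k=0$.

Apply Lemma \ref{few} to the image of $H$ in $T_x^*$. It shows that
$U_I\to T_x^*$ is onto for general $x$. For $a\notin I$, the space
$U_{I\cup a}$ does not depend on $x_a$. So it maps onto $T_a^*$, with $U_I$
in the kernel. Hence $z_{i+1}\leq z_i$. It is now enough to prove that
$z_i=z_{i+2}$ implies $z_i=0$.

Assume $z_i=z_{i+2}$. For distinct $a,b\notin I$, the space
$U_{I\cup a}+U_{I\cup b}$ maps onto $T_a^*\oplus T_b^*$, with $U_I$ in the
kernel. Comparing dimensions,
$$U_{I\cup\{a,b\}}=U_{I\cup a}+U_{I\cup b}.$$
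It follows that $U=\sum_{a\notin I}U_{I\cup a}$ does not change if one
element of $I$ is replaced by another. So $U$ is independent of $I$. It does
not depend on the points indexed by $I$, hence it depends on no point. Since
it contains $H$, we get $U=V^*$. But
$\dim U\leq\dim U_I+(s-i)m=\dim V-z_i$.
\end{proof}

The next lemma is a multiplicity estimate in the spirit of \cite{EKL}.

\begin{lem}\label{degree}
Let $Y$ be a projective variety of dimension $n$. Suppose that through a
very general $y\in Y$ there are subvarieties of degree at most $d$, smooth
at $y$, whose tangent spaces span that of $Y$. Then $\deg Y\leq n!\,d^n$.
\end{lem}

\begin{proof}
Taking linear sections, we find irreducible curves $C_1,\dots,C_n$ of degree
at most $d$, smooth at $y$ and tangent to the axes of a system of local
coordinates $z_1,\dots,z_n$. Consider the initial forms at $y$ of the forms
of degree $k$ on $Y$. Suppose that one of them contains a monomial
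$z^\alpha$ with $\alpha_i>kd$. By Theorem \ref{classical}(a), another one
has degree $\alpha_i$ and contains $z_i^{\alpha_i}$. The corresponding form
vanishes on $C_i$ to order exactly $\alpha_i>kd$, which is impossible. So
the Hilbert function of $Y$ is at most $(kd+1)^n$.
\end{proof}

We come to the key lemma. Its proof recovers a contact locus from a finite
jet of the dual of the secant variety.

\begin{lem}\label{key}
Let $Y\subset\PP(V')$ be non-degenerate and let $j\geq2$. Suppose that, for
general $y_1\in Y$ and varying $y_2,\dots,y_j$,
\begin{itemize}
\item[(i)] the spaces $H(y_1,\dots,y_j)$ are non-zero and span
$T_{y_1}^\perp$;
\item[(ii)] the spaces $K(y_1,\dots,y_j)$ span $T_{y_1}$.
\end{itemize}
Then $\deg Y$ is bounded by a function of $\dim V'$.
\end{lem}

\begin{proof}
Put $k=\dim V'$. Let $\cI$ be as in Lemma \ref{contact}, and let
$S\subset V'^*$ be the closure of its image. Fix a general point
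$(y_1,\dots,y_j,h)\in\cI$. Then $S$ is smooth at $h$, and $\cI\to S$ is a
submersion at our point. Let $\Gamma$ be the contact locus of $h$ at $y_1$,
and $\rho$ its codimension in $\hat Y$. By (ii) and Lemmas \ref{contact} and
\ref{degree}, it is enough to bound $\deg\Gamma$.

Let $h'\in S$ be near $h$. By the splitting lemma with parameters, near
$y_1$ we have $h'|_{\hat Y}=\varphi_1^2+\dots+\varphi_\rho^2+\theta$. Here
the $\varphi_a$ are part of a system of coordinates depending on $h'$, and
$\theta$ depends only on $h'$ and the other coordinates. By Lemma
\ref{contact}, each $h'$ has a critical manifold of codimension $\rho$ near
$y_1$, and it vanishes there by homogeneity. So $\theta=0$, and
$$h'(y)=\sum_{a=1}^{\rho}\varphi_a(h',y)^2. \eqno{(\dag)}$$
The first point defines a submersion $\cI\to\hat Y$, which factors locally
through $\{\varphi_1=\dots=\varphi_\rho=0\}\subset S\times\hat Y$. Hence the
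differentials of the $\varphi_a$ with respect to $h'$ are independent too.

Let $A=\cO_{S,h}/\fm^{k+1}$. Let $M\subset A$ be the set of sums of $\rho$
squares of elements of $\fm$ with independent differentials. It is an orbit
of $\mathrm{Aut}\,A$. So it is smooth and open in its closure, and its
tangent space at $\sum\varphi_a^2$ is
$\fm\cdot(\varphi_1,\dots,\varphi_\rho)$. For given $k$ there are finitely
many pairs $(A,M)$ up to isomorphism. Thus $\overline M$ has equations of
degree bounded in terms of $k$.

Let $J:V'\to A$ be the linear map sending $w$ to the jet of the function
$h'\mapsto h'(w)$. By $(\dag)$, we have $\Gamma\subset J^{-1}(\overline M)$.
We claim that $\Gamma$ is an irreducible component of this set. The lemma
then follows from B\'ezout's theorem.

Let $w$ be tangent to $J^{-1}(\overline M)$ at $y_1$, so that
$$J(w)\in\fm\cdot\big(\varphi_1(\cdot,y_1),\dots,
\varphi_\rho(\cdot,y_1)\big).$$
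Let $\cI_1\subset\cI$ be the irreducible subvariety on which the first point
is $y_1$. The functions $\varphi_a(\cdot,y_1)$ vanish on $\cI_1$. So $h'(w)$
vanishes to order greater than $k$ at a general point of $\cI_1$. By Theorem
\ref{classical}(a) it vanishes identically on $\cI_1$, and (i) gives
$w\in T_{y_1}$. We may now differentiate $(\dag)$ in the direction $w$:
$$h'(w)=2\sum_a\varphi_a(h',y_1)\,\partial_w\varphi_a(h',y_1).$$
Since $J(w)\in\fm^2$, all the numbers $\partial_w\varphi_a(h,y_1)$ are zero.
So $w$ is tangent to $\Gamma$, which proves the claim.
\end{proof}

If $q:\CC^n\to V'$ is a generically finite map given by quadratic forms, let
$F_q\subset\PP(V')$ be the closure of its image. It has dimension $n-1$ and
degree at most $2^{n-1}$.

\begin{lem}\label{pigeon}
Fix an integer $d$ and a constructible family $\{\mathcal P_R\}$ of sets of
such maps $q$. There is an integer $B$ with the following property. If an
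$n$-fold $Y\subset\PP(V')$ of degree at most $d$ contains more than $B$ of
the varieties $F_q$ with $q$ in one set $\mathcal P_R$, then those it
contains cover a dense subset of $Y$.
\end{lem}

\begin{proof}
The varieties $Y$ form a family of finite type. So the sets
$\{q\in\mathcal P_R: F_q\subset Y\}$ form a constructible family, and have
at most $B$ irreducible components for some $B$. Under the hypothesis, $F_q$
is not constant on one of the components. The union of the corresponding
divisors has irreducible closure, which must be $Y$.
\end{proof}

\begin{lem}\label{reductive}
Let $F\subset\PP(U)$ be quadratically symmetric, non-degenerate and not
linear. If the connected group $G$ of linear automorphisms of $\hat F$ is
reductive, then $F$ is classical.
\end{lem}

\begin{proof}
The group $G$ contains the scalars, the translations of $z$ and the
dilations of $z$. The dilations give a grading $U=U_0\oplus U_1\oplus U_2$,
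where $U_0=\CC x$, the orbit of $x$ is dense in $\hat F$, and
$T_x=U_0\oplus U_1$. A proper submodule is graded and does not contain $x$,
so it lies in $U_1\oplus U_2$. By complete reducibility, $U$ is irreducible.

The line $U_0$ is an extreme weight space, so a parabolic subgroup preserves
it, and $F=G/P$. An element of degree $2$ of the Lie algebra kills $U_1$ and
$U_2$, and sends $x$ into $T_x\cap U_2=0$. So it is zero. Hence the Lie
algebra has only the degrees $-1,0,1$, and $F$ is Hermitian symmetric.
Finally $T_x^2=U$.
\end{proof}

\section{Defective varieties of large codimension}

We first construct the fibration. Here $X$ may be singular and need not be
linearly normal.

\begin{thm}\label{pencil}
For every $n$ there is $N_1$ with the following property. Let
$X\subset\PP^N$ be a non-conically defective $n$-fold with $N\geq N_1$ and
$\dim\Tan X=2n$. Then there is a rational map $f$ from $X$ to a smooth curve
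$C$ whose general fibre is quadratically symmetric and is not a cone. If $X$
is smooth, the condition on $\Tan X$ is automatic and $f$ is a morphism.

Conversely, for every $s\geq2$, every quadratically symmetric variety which
is not a cone is the general fibre of a pencil on a non-conically defective
$X$ with $\dim\Tan X=2n$ and first defective secant variety $\sigma_s(X)$.
\end{thm}

\begin{proof}
By Lemma \ref{conical}(c) we may assume that $s$ is as large as we wish. In
particular Theorem \ref{classical}(d) applies when $X$ is smooth.

\smallskip
{\it Step 1. A projection of bounded degree.}
Put $j=5m^3$, fix general points $x_{j+1},\dots,x_s$, and let
$$\Lambda=T_{j+1}+\dots+T_s,\qquad \pi:V\to V'=V/\Lambda,\qquad Y=\pi(X).$$
By Lemma \ref{conical}(c), $\dim V'$ is bounded. Since $\dim T_x^3\leq m^3$,
Lemma \ref{genpos} shows that $\pi$ is injective on $T^3_x$ for general $x$.
So $\dim Y=n$, and $X$ and $Y$ have the same second fundamental form at
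corresponding general points. Condition (i) of Lemma \ref{key} holds for $Y$
by Lemma \ref{persist}, with $k=j-1$. Condition (ii) holds by Lemmas
\ref{conical}(c) and \ref{few}. Hence $\deg Y$ is bounded.

\smallskip
{\it Step 2. The projection is birational.}
The argument is standard (cf. \cite{CC02}). Consider the general points
$x_j,\dots,x_s$. By Lemma \ref{genpos}, we have
$T_i^2\cap(T_j+\Lambda)=T_i$ for $j\leq i\leq s$. The quadrics of
$\II_{x_i}$ have no common kernel, by Theorem \ref{classical}(d). Therefore
the differential of the Gauss map of the cone over $\sigma_{s-j+1}(X)$, at
$x_j+\dots+x_s$, has kernel $\langle x_j,\dots,x_s\rangle$. By Theorem
\ref{classical}(b) this span is the whole fibre.

If $x'$ has the same image in $Y$ as $x_j$, then
$T_{x'}+\Lambda=T_j+\Lambda$. So $x'\in\langle x_j,\dots,x_s\rangle$, and
$x'=x_j$ by Theorem \ref{classical}(c).

\smallskip
{\it Step 3. The exceptional divisors move.}
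Let $e=\dim\II_x$ for general $x$. For $l>j$ we have $T_l^2\cap\Lambda=T_l$.
So $\pi$ maps the exceptional divisor of the blow-up at $x_l$ by means of
the whole system $\II_{x_l}$. The image is a divisor $E_l\subset Y$ of the
form $F_q$, whose span $\pi(T_l^2)$ has dimension $e$.

These divisors are distinct. Indeed, suppose $\pi(T_l^2)=\pi(T_{l'}^2)$ with
$l\neq l'$. Lemma \ref{genpos}, with $Z=T_l^2+T_{l'}^2$, gives
$T_l^2\subset T_{l'}^2+T_l$. Then $T_{l'}^2+T_x$ is constant as $x$ varies,
so it equals $V$. This is impossible for large $N$.

By Lemma \ref{pigeon}, $Y$ is covered by divisors $F=F_q$ with span of
dimension $e$. Let $y$ be a general point of a general such $F$. Let $L$ be
the cotangent space of $Y$ at $y$, and let $\tau\in L$ be conormal to $F$.
Since $q$ is quadratic, the span of $F$ is its second osculating space at
$y$. Also $\II_y(F)$ contains the restriction of $\II_y(Y)$ to $\tau=0$.
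Hence
$$e=n+\dim\II_y(F)\geq n+e-\dim(\II_y(Y)\cap\tau L).$$
It follows that $\tau L\subset\II_y(Y)$.

So at a general point of $X$ the second fundamental form contains all the
multiples of some linear form. This is a property of $X$ alone, so it holds
at the points $x_l$. It says precisely that the $E_l$ are quadratically
symmetric. By Lemma \ref{pigeon} again, $Y$ is covered by quadratically
symmetric divisors.

\smallskip
{\it Step 4. The pencil.}
Let $F$ be a general member of any covering family of such divisors. Let
$\tilde F\subset X$ be its strict transform, and let $x\in\tilde F$ be
general. The second and third osculating spaces of $F$ coincide. Since $\pi$
is injective on $T_x^3$, the same holds for $\tilde F$. So this osculating
space is the span of $\tilde F$, and $\pi:\tilde F\to F$ is a projective
equivalence.

Thus $X$ is covered by a one-parameter family of quadratically symmetric
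divisors. Their degree is at most $2^{n-1}$, whereas $\deg X\geq N-n+1$ is
large. By Lemma \ref{degree}, all the members through a very general point
have the same tangent space there. So they are the leaves of one foliation,
and only one of them passes through a general point. This defines $f$. The
same argument shows that the family is unique, on $X$ and hence on $Y$.

Let $h\in H(x_1,\dots,x_s)$ be general. By Lemmas \ref{contact} and
\ref{conical}(c), its contact locus at $x_1$ dominates $C$. So $h$ is
tangent to the general fibre at some smooth point, and therefore vanishes on
the vertex of that fibre. These forms $h$ span $V^*$, so the general fibre
is not a cone.

Let $X$ be smooth, with hyperplane class $D$. If two general fibres $F$ met,
we would have $F^2\cdot D^{n-2}\geq1$. The Hodge index theorem would give
$\deg X\leq(F\cdot D^{n-1})^2\leq4^{n-1}$. So they are disjoint, and $f$ is
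a morphism.

\smallskip
{\it Step 5. The converse.}
Let $F$ be as in Definition \ref{quadr} and not a cone, so that the $Q_i$
have no common kernel. Let $X$ be parametrized by the functions
$$t^k\ \ (0\leq k\leq2s-2),\qquad t^kz_a\ \ (0\leq k\leq s-1),\qquad
Q_i(z).$$
The fibres of $t$ are copies of $F$. The second fundamental form contains
all the multiples of $dt$, so $\dim\Tan X=2n$.

The substitutions $z\mapsto z+p(t)$ with $\deg p\leq s-1$ act linearly on
$V$, and $s$ general points lie on a unique curve $\gamma$ of the form
$z=p(t)$. Moving $\gamma$ to $z=0$, one sees that $s-1$ tangent spaces are
independent, and that $H$ is spanned by the forms $Q_i(z-p(t))$. As $p$
varies these span $V^*$, because the $Q_i$ have no common kernel.

The curve $\gamma$ is a rational normal curve of degree $2s-2$. The residue
theorem for $\gamma(t)\,dt/\prod(t-t_l)^2$ shows that $K$ contains
$$\gamma'(t_1)-2\sum_{l>1}(t_1-t_l)^{-1}\,\gamma(t_1).$$
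As the other points vary, the sum and the vector $p'(t_1)$ vary
independently. So these vectors span $T_1$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For every $n$ there are constants $N_0$ and $\kappa$ with the following
property. Let $X\subset\PP(V)=\PP^N$ be a smooth, linearly normal $n$-fold
with $N\geq N_0$. Suppose that $X$ is defective, and let $\sigma_s(X)$ be
its first defective secant variety. Then one of the following holds:
\begin{enumerate}
\item $\sigma_s(X)$ is a cone;
\item there is an invariant subspace $Z\subsetneq V$ with $c(Z)\geq1$ and
$$\dim Z\leq s\,c(Z)+\kappa;$$
\item there is a morphism $X\to\PP^1$ whose general fibre is classical.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{conical} we may assume that $X$ is non-conically defective.
Let $f:X\to C$ be given by Theorem \ref{pencil}, and keep $j$, $\pi$, $V'$
and $Y$ from its proof. We assume that (2) fails for a sufficiently large
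$\kappa$, and we prove (3).

\smallskip
{\it Step 1. Vector bundles on $C$.}
The genus $g$ of $C$ is bounded, because a general curve section of $Y$
dominates $C$. The spans $V_t$ of the general fibres $F_t$ define a
subbundle of $V\otimes\cO_C$. Let $\cE$ be its dual. Local sections of $\cE$
are sections of $\cO_X(1)$, so $H^0(\cE)=V^*$ by linear normality.

Let $x_1,\dots,x_s$ be general and put $t_l=f(x_l)$. For $0\leq k\leq s$,
let $\cE_k\subset\cE$ be the sheaf of sections which are singular at
$x_{k+1},\dots,x_s$. Then $\cE_{k-1}$ has colength $m$ in $\cE_k$, and
$H^0(\cE_j)=V'^*$. Since $\pi$ is injective on the general $V_t$, the bundle
$\cE_j$ is generically generated by its sections. So
$\mu_{\min}(\cE_j)\geq0$, and $\deg\cE_j$ is bounded by Riemann-Roch. Thus
all the slopes of $\cE_k$ are bounded whenever $k$ is bounded.

Let $G_t\subset GL(V_t)$ be the connected group preserving $\hat F_t$. The
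Lie algebras of these groups define a subbundle $\fg_k\subset\End\cE_k$. We
claim that the slopes of $\fg_j$ are bounded. They are bounded above, since
those of $\End\cE_j$ are.

For the lower bound, let $\tilde\fg\subset\End V'\otimes\cO_C$ be the
subbundle defined by the Lie algebras of the stabilizers of the cones
$\pi(\hat F_t)$. Let $R\subset\End V'$ be a general subspace of
complementary dimension. By Kleiman's transversality theorem,
$\tilde\fg_t\cap R\neq0$ for exactly $-\deg\tilde\fg$ points $t$, and these
lie in any prescribed dense open subset of $C$. Apply Lemma \ref{pigeon} to
the quadratically symmetric varieties whose stabilizer algebra meets $R$.
Those contained in $Y$ do not cover $Y$, by the uniqueness of the covering
family. So $\deg\tilde\fg$ is bounded. As $\mu_{\max}(\tilde\fg)\leq0$, its
slopes are bounded too. Now $\tilde\fg$ acts on the subsheaf of $\cE_j$
generated by global sections, which has bounded colength, and its image is
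generically $\fg_j$. The claim follows.

\smallskip
{\it Step 2. Nilpotent subalgebras give cones.}
Let $\fn_t\subset\mathrm{Lie}\,G_t$ be a non-zero subalgebra of nilpotent
endomorphisms. Suppose that it depends rationally on $t$, does not depend on
the points $x_l$, and is compatible with the projective automorphisms of
$X$. Suppose also that, for some bounded $k$, the corresponding subbundle
$\fn\subset\fg_k$ has $\mu_{\min}$ bounded below. We show that (2) holds.

By Engel's theorem, $M_t=\fn_tV_t$ is a proper subspace of $V_t$. For
general $x\in\hat F_t$ it contains $\fn_tx\neq0$, and it does not contain
$x$. So it meets the tangent space of $\hat F_t$ at $x$ in dimension $c$,
with $1\leq c<n$. Let $\cA_k\subset\cE_k$ and $\cA\subset\cE$ be the
subbundles annihilating the $M_t$. The subbundle of $\cE_k^*$ defined by the
$M_t$ is generically a quotient of $\fn\otimes\cE_k^*$. Hence $\deg\cA_k$ is
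bounded below.

At $x_l$, the first jets of the local sections of $\cA$ span a space of
dimension at least $m-c$. Indeed, $n-c$ dimensions come from the fibre. One
more comes from multiplying a section which does not vanish at $x_l$ by a
local parameter of $C$. Therefore
$$\deg\cA\geq\deg\cA_k+(s-k)(m-c).$$
By Riemann-Roch, $h^0(\cA)\geq s(m-c)-B>0$ for some bounded $B$. The span
$Z$ of the $M_t$ is invariant, $Z^\perp=H^0(\cA)$, and $c(Z)\geq c$. Lemma
\ref{conical}(c) gives $\dim Z\leq sc+(n-1)m+B$, which is (2).

\smallskip
{\it Step 3. The general fibre is classical.}
The Lie algebra of the unipotent radical of $G_t$ is the kernel of the trace
form. So it defines the subbundle $\ker(\fg_j\to\fg_j^*)$, whose slopes are
bounded by Step 1. By Step 2 it is zero. Lemma \ref{reductive} shows that
the general fibre is a classical variety $F$. We write $G$ for its group and
$\fg$ for the Lie algebra.

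\smallskip
{\it Step 4. Moving the points.}
Over a small disc around $t_l$, with coordinate $\tau$, the family is
trivial. Write the fibre of $\cE$ as $W_0\oplus W_1\oplus W_2$, where $W_i$
consists of the coordinate functions of degree $i$ in a parametrization of
$F$ centred at $x_l$. Let $\varepsilon:\CC^*\to G$ act on $W_i$ with weight
$2-i$, and let $\eta\in\fg$ be its derivative. It gives a grading
$\fg=\fg^+\oplus\fg^0\oplus\fg^-$ with weights $1,0,-1$, where $\fg^+$
consists of the translations. For $l>k$ we have, on the disc,
$$\cE_k=\varepsilon(\tau)\,\cE,\qquad
\fg_k=(\tau\fg^+\oplus\fg^0\oplus\tau^{-1}\fg^-)\otimes\cO.
\eqno{(\ddag)}$$
Since $\dim\fg^+=\dim\fg^-$, the degree of $\fg_k$ does not depend on $k$.
So it is bounded.

Moving $x_l$ in its fibre replaces $\cE_k$ on the disc by
$\exp(u\xi)\cE_k$, with $\xi\in\fg^+$. Moving it to the fibre $\tau=u$
replaces $\cE_k$ by $\varepsilon(\tau-u)\varepsilon(\tau)^{-1}\cE_k$. The
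derivatives of these transformations span $\fg^+\oplus\CC\,\eta/\tau$. They
are local meromorphic sections of $\fg_k$, and their principal parts define
classes in $H^1(\fg_k)$. We claim that {\it the classes coming from
$x_1,\dots,x_s$ span $H^1(\fg_0)$.}

Let $\Phi_k\subset H^0(\fg_k^*\otimes\omega_C)$ be the annihilator of the
classes coming from $x_{k+1},\dots,x_s$. The pairing is given by residues,
so $(\ddag)$ shows that
$$\Phi_k=\{\psi\in H^0(\fg_s^*\otimes\omega_C):\ \psi(t_l)
\text{ kills }\fg^-\oplus\CC\eta\text{ for all }l>k\}.$$
Here $\fg^-$ and $\eta$ are those attached to $x_l$. As this point varies in
$F$, the spaces $\fg^-$ span the semisimple part of $\fg$. The centre of
$\fg$ consists of the scalars, and $\eta$ has non-zero trace. So the spaces
$\fg^-\oplus\CC\eta$ span $\fg$. Hence $\Phi_{k-1}\subsetneq\Phi_k$ whenever
$\Phi_k\neq0$.

Suppose that $\Phi_0\neq0$. Then $h^1(\fg_k)>k$ for all $k$. Since
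$\chi(\fg_k)$ is bounded, $h^0(\fg_k)$ and $\mu_{\max}(\fg_k)$ grow at least
linearly with $k$. The rank and the degree stay bounded. So, for a suitable
bounded $k$, the Harder-Narasimhan filtration of $\fg_k$ has a proper
non-zero term $\fn$ with
$$\mu_{\min}(\fn)>0,\qquad \mu_{\min}(\fn)>\mu_{\max}(\fg_k/\fn)+2.$$
By slopes, the bracket $\fn\otimes\fn\to\fg_k/\fn$ is zero, and so are the
maps $\mathrm{Sym}^p\fn\to\cO_C$ given by the traces of powers. Thus $\fn$
is a subalgebra of nilpotent endomorphisms.

We now argue as in the Grauert-M\"ulich theorem. Replace one point $x_l$ by
another general point, lying over $t'_l$. We get $\fn'\subset\fg'_k$, with
the same slopes and ranks. By $(\ddag)$ we have
$\fg_k(-t_l-t'_l)\subset\fg'_k$. The induced map
$\fn(-t_l-t'_l)\to\fg'_k/\fn'$ is zero by slopes. So the general fibre of
$\fn$ does not depend on the points, and is canonically attached to $X$.
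Step 2 gives (2), a contradiction. This proves the claim.

\smallskip
{\it Step 5. The base is rational.}
Since $\sigma_s(X)$ is defective, both $H^0(\cE_0)$ and $H^1(\cE_0)$ are
non-zero. Take a general $h\in H^0(\cE_0)$. Let $\cB\subset\cE_0$ be the
saturation of $\fg_0\cdot h$. Let $\cN$ be the saturation of the image of
$\fg_0$ in $\mathcal Hom(\cB,\cE_0/\cB)$.

Let $h_u$ be a deformation of $h$ in the variety $\cI$ of Lemma
\ref{contact}. By generality, the corresponding $\cB_u$ form a family of
subbundles. Since $G$ has finitely many orbits, the value of $h_u$ at a
general $t\in C$ stays in one orbit. Hence the derivative $\dot h$ is a
rational section of $\cB$, and the derivative of $\cB_u$ is a rational
section of $\cN$.

Keeping the points fixed, we get $H^0(\cB)=H^0(\cE_0)$. Now move one point
$x_l$, by a transformation with derivative $\xi$ as in Step 4. Then $\dot h$
is a regular section of $\cE_0$ away from $t_l$, and $\dot h-\xi h$ is
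regular at $t_l$. So the class of $\xi$ maps to zero in $H^1(\cB)$. In the
same way, using the derivative of $\cB_u$, it maps to zero in $H^1(\cN)$.
The maps from $\fg_0$ to $\cB$ and $\cN$ are generically onto, hence onto on
$H^1$. By Step 4,
$$H^1(\cB)=H^1(\cN)=0.$$
In particular $\mu_{\min}(\cB)$ and $\mu_{\min}(\cN)$ are at least $g-1$,
and
$$\chi(\cE_0/\cB)=\chi(\cE_0)-h^0(\cE_0)=-h^1(\cE_0)<0.$$

For every non-zero $v$ in the general fibre of $\cE_0$, the space
$\fg\cdot\fg\cdot v$ is the whole fibre. For a highest weight vector this
holds because the closed orbit is again a copy of $F$. It follows for all
$v$ by semicontinuity. So $\cN\otimes\cB\to\cE_0/\cB$ is generically onto,
and
$$2(g-1)\leq\mu_{\min}(\cE_0/\cB)<g-1.$$
Therefore $g=0$.
\end{proof}

\section{Embeddings of $W\times\PP^1$ in bi-degree $(1,b)$}

We first check that every classical variety occurs in Theorem \ref{main}.
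For quadratic Veronese varieties this is the series of \cite{Abr,BBC}; for
Segre varieties see \cite{AB}. Birational transformations are used for a
similar purpose in \cite{LMR}.

\begin{prop}\label{occur}
Let $F\subset\PP(U)$ be classical. Then $F\times\PP^1$, embedded by
$\cO(1,b)$, is defective for infinitely many $b$. It satisfies neither
{\rm (1)} nor {\rm (2)} of Theorem \ref{main}.
\end{prop}

\begin{proof}
Let $\cE'\subset U^*\otimes\cO_{\PP^1}$ be the sheaf of sections singular at
$r$ general points. By $(\ddag)$ it is associated with a principal
$G$-bundle of topological type $r\varepsilon$. By Grothendieck's theorem,
$\cE'=\bigoplus\cO(-\langle\chi,\lambda\rangle)$. Here $\chi$ runs over the
weights of $U^*$, and $\lambda$ is a cocharacter congruent to $r\varepsilon$
modulo the coroot lattice.

Take $r\equiv1$ modulo the order of the fundamental group of the adjoint
group of $G$. In the adjoint group, $\lambda$ is then congruent to the
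minuscule cocharacter $\varepsilon$. So $\varepsilon$ lies in the convex
hull of the Weyl orbit of $\lambda$. The extreme weights of $\varepsilon$ on
$U^*$ differ by $2$, hence those of $\lambda$ differ by at least $2$.

Let $b$ be minimal with $H^0(\cE'(b))\neq0$. Then $H^1(\cE'(b))\neq0$, so
$\sigma_r$ is defective in bi-degree $(1,b)$. Moreover $r<(b+1)\dim U$, so
$b$ tends to infinity with $r$. Finally, $U\otimes S^b\CC^2$ is irreducible
under $G\times SL_2$, which excludes (1) and (2).
\end{proof}

For large $b$, the next corollary extends the non-defectivity theorem of
\cite{BBC} from Veronese varieties to other manifolds.

\begin{cor}\label{line}
Let $W\subset\PP(U)$ be smooth and linearly normal, of dimension $n-1$, and
not classical. Suppose that every invariant subspace $0\neq Z\subsetneq U$
satisfies
$$(n+1)\dim Z>c(Z)\dim U.$$
If $b\geq b_0(n)$, then all the secant varieties of $W\times\PP^1$, embedded
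by $\cO(1,b)$, have the expected dimension.
\end{cor}

\begin{proof}
Suppose not, and apply Theorem \ref{main}. Classical varieties are connected
by conics, and for $b\geq3$ the projection to $\PP^1$ contracts all conics.
So in case (3) the fibre would be $W$, which is excluded.

In cases (1) and (2), using Lemma \ref{conical}(a), we get a non-zero proper
invariant subspace of dimension at most $sc+\kappa+m^2$, meeting the general
tangent space in dimension $c$. By $SL_2$-invariance it has the form
$Z\otimes S^b\CC^2$, and $c=c(Z)$. Since $(s-1)m\leq(b+1)\dim U$, we obtain
$$(b+1)\big(m\dim Z-c\dim U\big)\leq m(c+\kappa+m^2).$$
The second factor on the left is a positive integer, so $b$ is bounded.
\end{proof}

The hypothesis is close to necessary. If some $Z$ satisfies the opposite
strict inequality, then for large $b$ the tangent spaces become dependent
inside $Z\otimes S^b\CC^2$ before they can span, and $W\times\PP^1$ is
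defective.

\section{Grassmann Defectivity}

A variety $W$ is {\it $(k,r-1)$-defective} if the family of $k$-planes
contained in spans of $r$ points of $W$ has less than the expected
dimension. C. Dionisi and C. Fontanari \cite[Proposition 1.3]{DF} showed
that this happens if and only if $\sigma_r(\PP^k\times W)$ is defective in
the Segre embedding.

\begin{cor}\label{grass}
Let $W\subset\PP(U)$ be smooth, linearly normal and $(k,r-1)$-defective,
with $k\geq1$. Suppose that $\dim U$ is large with respect to $n=k+\dim W$.
Let $\sigma_s$ be the first defective secant variety of $\PP^k\times W$.
Then one of the following holds:
\begin{enumerate}
\item $\sigma_s$ is a cone;
\item there is an invariant $Z\subsetneq U$ with $c(Z)\geq1$ and
$(k+1)\dim Z\leq s\,c(Z)+\kappa$;
\item $W$ is a rational normal scroll.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $X=\PP^k\times W$. Its invariant subspaces have
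the form $\CC^{k+1}\otimes Z$, which gives the first two cases.

In the third case, Lemma \ref{degree} shows that the general
$\PP^k\times\{w\}$ lies in a fibre of $X\to\PP^1$, since otherwise $\deg X$
would be bounded. So the morphism factors through $W$, and its general fibre
is $\PP^k\times F'$. The second osculating space of such a product is its
whole span only if $F'$ is linear. Thus $W$ is a smooth, linearly normal
scroll over $\PP^1$.
\end{proof}

\begin{thebibliography}{ABGO}

\bibitem[AB]{AB} H. Abo, M. C. Brambilla, {\it New examples of defective
secant varieties of Segre-Veronese varieties}, arXiv:1101.3202.

\bibitem[ABGO]{ABGO} H. Abo, M. C. Brambilla, F. Galuppi, A. Oneto,
{\it Non-defectivity of Segre-Veronese varieties}, arXiv:2406.20057.

\bibitem[Abr]{Abr} S. Abrescia, {\it About the defectivity of certain
Segre-Veronese varieties}, Canad. J. Math. 60 (2008).

\bibitem[\AA d]{Ad} B. \AA dlandsvik, {\it Varieties with an extremal number
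of degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988).

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, {\it Polynomial interpolation
in several variables}, J. Algebraic Geom. 4 (1995).

\bibitem[Ba]{Ba} E. Ballico, {\it Partially symmetric tensors and the
non-defectivity of secant varieties of products with a projective line as a
factor}, arXiv:2306.05932.

\bibitem[BBC]{BBC} E. Ballico, A. Bernardi, M. V. Catalisano, {\it Higher
secant varieties of $\PP^n\times\PP^1$ embedded in bi-degree $(a,b)$},
arXiv:1103.1151.

\bibitem[BF]{BF} E. Ballico, C. Fontanari, {\it Birational geometry of
defective varieties}, arXiv:math/0406320.

\bibitem[CC1]{CC02} L. Chiantini, C. Ciliberto, {\it Weakly defective
varieties}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem[CC2]{CC05} L. Chiantini, C. Ciliberto, {\it The classification of
$(1,k)$-defective surfaces}, Geom. Dedicata 111 (2005).

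\bibitem[CC3]{CC3} L. Chiantini, C. Ciliberto, {\it On the classification of
defective threefolds}, arXiv:math/0312518.

\bibitem[CCR]{CCR} L. Chiantini, C. Ciliberto, F. Russo, {\it On secant
defective varieties, in particular of dimension 4}, arXiv:2011.01105.

\bibitem[DF]{DF} C. Dionisi, C. Fontanari, {\it Grassmann defectivity \`a la
Terracini}, Le Matematiche 56 (2001).

\bibitem[EKL]{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, {\it Local positivity
of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[FHw]{FH} B. Fu, J.-M. Hwang, {\it Special birational
transformations of type $(2,1)$}, arXiv:1501.04410.

\bibitem[FHa]{FuHa} W. Fulton, J. Hansen, {\it A connectedness theorem for
projective varieties, with applications to intersections and singularities
of mappings}, Ann. of Math. 110 (1979).

\bibitem[GH]{GH} P. Griffiths, J. Harris, {\it Algebraic geometry and local
differential geometry}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

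\bibitem[LMR]{LMR} A. Laface, A. Massarenti, R. Rischter, {\it On secant
defectiveness and identifiability of Segre-Veronese varieties},
arXiv:2006.02395.

\bibitem[LM]{LM} J. M. Landsberg, L. Manivel, {\it On the projective
geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003).

\bibitem[TC]{TC} A. Taveira Blomenhofer, A. Casarotti, {\it Nondefectivity
of invariant secant varieties}, arXiv:2312.12335.

\bibitem[Zak]{Zak} F. L. Zak, {\it Tangents and secants of algebraic
varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
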